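\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\we}{\wedge}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\tP}{\tilde\Phi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{Global K\"ahler reduction of metrics with holonomy $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

A circle action preserving a torsion-free $G_2$ structure induces an almost-K\"ahler structure on the space of orbits. Apostolov and Salamon \cite{AS} investigated the case in which this structure is K\"ahler. They found that a second Killing field then appears. Near a point where the two fields are independent, the metric is encoded by a holomorphic symplectic surface $(M,\Omega)$ with a family of K\"ahler forms $\om(t)$ and positive functions $u(t)$ such that
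\begin{equation}\label{AS}
\om''=-d_Md_M^c\,u,\qquad t\,\om\we\om=\tfrac12u\,\Omega\we\overline\Omega
\end{equation}
\cite[Theorem~1]{AS}. Here $t$ is the reciprocal of the length of the first Killing field. This theorem is local. It does not say which solutions exist on a given surface over a given interval, nor what happens where the second field vanishes.

To our knowledge, the solutions found so far are either explicit \cite{GLPS,AS,GS}, or come from the Cauchy--Kowalewski theorem, which requires analytic data and gives no control of the interval \cite[Corollary~5]{AS}. The latter method was extended to general $\mathbb T^2$ actions by Madsen and Swann \cite{MS}, and to holonomy $Spin(7)$ by Fowdar \cite{Fow}. The closest analytic work is that of Sun and Zhang \cite{SZ}, who solve the Calabi--Yau analogue of (\ref{AS}), with fixed points, by perturbation when the circle is very short. Collapsing limits also underlie the formal solutions of Li \cite{Li} and the complete metrics of Foscolo, Haskins and Nordstr\"om \cite{FHN}, where the quotient is not required to be K\"ahler. Boundary value problems for $G_2$ structures, with other boundary conditions, were proposed by Donaldson \cite{Don}.

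In this paper we replace the local theorem by a global existence and uniqueness theorem of Calabi type. We first observe in \S1 that a non-trivial example cannot be complete unless it has a boundary. We therefore consider manifolds on which $t$ is a proper function with image $[a,b]$ or $[a,\infty)$, and which are bounded by level sets of $t$. Theorem~\ref{main} asserts that the reduced K\"ahler forms on the boundary can be prescribed arbitrarily in their cohomology classes, and that each choice gives exactly one solution. No smallness or analyticity is needed. The second Killing field may have zeros, so that $M$ may be an orbifold and may change with $t$. Over $[a,\infty)$ the solution is complete, and it is unique without any condition at infinity. The result is a classification (Corollary~\ref{class}) under two standing assumptions: the second field is periodic on the quotient, which is automatic if the quotient has $b_1=0$, and its zero set is compact, which is automatic over $[a,b]$.

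On the 6-dimensional quotient, the problem is a weighted complex Monge--Amp\`ere equation with a free boundary. The closed case of such equations is treated in \cite{BWN}. A partial Legendre transform, as used in \cite{GP,SW}, fixes the boundary, but destroys concavity and is singular at the fixed points. We set up both descriptions in \S2 and use them together. The estimates of \S3 adapt the methods of B\l ocki \cite{Blo}, Caffarelli--Kohn--Nirenberg--Spruck \cite{CKNS}, Yau \cite{Y2} and Dinew--Ko\l odziej \cite{DK}; weighted forms of Yau's inequality appear in \cite{DJL,JP}. The theorem is proved in \S4 for bounded intervals and in \S5 for half-lines.

The final section makes the result explicit over a K3 surface or a torus. For example, the solutions of (\ref{AS}) on $[a,\infty)$ that define circle bundles are in bijection with pairs consisting of a K\"ahler form and an integral nef class. We also obtain metrics with holonomy equal to $G_2$ whose second Killing field vanishes over prescribed curves.

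\section{The global reduction}

We adopt the notation of \cite{AS}. Let $\varphi$ be a torsion-free $G_2$ structure on $Y$ with metric $k$, let $V$ be a vector field preserving it, and put $t=\|V\|^{-1}$. Where $V\ne0$, the local orbit space $N$ has an almost-K\"ahler structure $(h,J,\si)$ and a $(3,0)$-form $\Psi=\Psi^++i\Psi^-$ such that
\begin{equation}\label{G2}
\varphi=\si\we\eta+t\,\Psi^+,\qquad k=t\,h+t^{-2}\eta\otimes\eta.
\end{equation}
We write $d^c=Jd$, so that $dd^c=2i\pd\bar\pd$ in the integrable case. Define
\[\imath_U\si=-dt,\qquad X=-JU=\operatorname{grad}_ht,\qquad \nu=\tfrac32\Psi^+\we\Psi^-.\]
Proposition~1 and Corollary~3 of \cite{AS} say the following. If $J$ is integrable, then $\Psi$ is holomorphic, $U$ preserves $(J,\si,\Psi)$, we have $d\eta=-\imath_U\Psi^+$, and
\begin{equation}\label{MA}
t\,\si^3=\nu.
\end{equation}
Conversely, such data define a torsion-free $G_2$ structure by (\ref{G2}), and the horizontal lift of $U$ is a Killing field for $k$.

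Where $U\neq0$, put $u=\|U\|_h^{-2}$ and $\xi=u\,d^ct$. Then $\si=\om+dt\we\xi$, where $\om$ is the reduced K\"ahler form. The holomorphic symplectic form is $\Omega=\imath_U\Psi$. With $\mu=\frac12\Omega\we\overline\Omega$ we have $\nu=3u\,\mu\we dt\we\xi$, so (\ref{MA}) becomes
\begin{equation}\label{red}
t\,\om^2=u\,\mu .
\end{equation}

The following elementary fact explains why a boundary is needed.

\begin{prop}\label{liouville}
Suppose that $Y$ is connected, complete and without boundary, and that the local quotients by $V\not\equiv0$ are K\"ahler. Then $V$ is parallel.
\end{prop}

\begin{proof}
Since $X$ preserves $\nu=t\si^3$, the field $tX$ is divergence-free on $N$. By (\ref{G2}), this means that $t$ is $k$-harmonic where $V\ne0$. Non-zero elements of $\mathfrak g_2$ have rank at least $4$, so the zero set of $V$ has codimension at least $4$. Near it $t=O(r^{-1})$, where $r$ is the distance to it. Cutting off a test function at distance $\eps$ thus produces an error $O(\eps^{-1-2+4})$, and $t$ is weakly harmonic on $Y$. Hence $t$ is smooth and $V$ has no zeros. A positive harmonic function on a complete Ricci-flat manifold is constant \cite{Y1}, and Bochner's formula then gives $\nabla V=0$.
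\end{proof}

From now on, $I$ is $[a,b]$ or $[a,\infty)$, with $a>0$. Let $Z$ be a connected complex 3-fold with a nowhere-zero holomorphic 3-form $\Psi$. Suppose that $\C^*$ acts effectively and holomorphically on $Z$, preserving $\Psi$, and that the fixed set $F$ is compact, possibly empty. Let $U$ generate the action of the circle, let $X=-JU$, and write $e^{rX}$ for the flow of $X$. A \emph{slab} over $I$ is a triple $(N,\si,t)$ in which
\begin{enumerate}
\item $N\subset Z$ is an $S^1$-invariant domain with smooth boundary, containing $F$ in its interior and meeting each orbit of $X$ in a non-empty connected set;
\item $\si$ is an invariant K\"ahler form on $N$;
\item $t\colon N\to I$ is proper and surjective, $\imath_U\si=-dt$, and $\pd N=t^{-1}(\pd I)$.
\end{enumerate}
We call a slab a \emph{solution} if it satisfies (\ref{MA}). The flow of $X$ takes solutions to solutions.

The ambient space $Z$ is only a convenience. Suppose that $N$ is an abstract connected K\"ahler 3-fold with $\Psi$, a circle action and a moment map as in (3), and that the fixed set is compact and interior. The flow of $X$ identifies the part of $N$ below all critical levels with a subset of $t^{-1}(a)\times\R$, on which $J$ and $\Psi$ are translation invariant. The same holds above all critical levels. Attaching the missing parts of these two cylinders produces $Z$.

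At a point of $F$ the weights of the action have sum zero, so both signs occur. Thus $t$ and $-t$ are Morse--Bott functions whose indices are at least 2. It follows that the level sets are connected, and that the orbits converging to $F$ form a null set. Along a non-constant orbit of $X$ the function $t$ increases, and in each direction either the orbit converges to $F$ or $t$ runs to the end of $I$. So the values taken by $t$ on an orbit are determined by $t|_F$.

For a regular value $c$, the quotient $M_c=t^{-1}(c)/S^1$ is a compact connected orbifold with a K\"ahler form $\om_c$. Regarded as a space of $\C^*$-orbits, it is the same for all slabs with given $t|_F$. The orbits that do not converge to $F$ form a space $M^\circ$, which has full measure in every $M_c$ and carries the volume form $\mu$.

\begin{thm}\label{main}
Let $(N_0,\si_0,t_0)$ be any slab over $I$ in $Z$. For each endpoint $c$ of $I$, choose a K\"ahler form on $M_c$ cohomologous to the reduction of $\si_0$. Then there is a solution $(N,\si,t)$ over $I$ in $Z$ such that $t=t_0$ on $F$ and the reduced forms at the endpoints are the chosen ones. It is unique up to the flow of $X$. If $I=[a,\infty)$, the metric $t\,h$, and hence the $G_2$ metric $k$, is complete.
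\end{thm}

Completeness refers here to the metric space, boundary included. Combining the theorem with the results recalled above, we obtain

\begin{cor}\label{class}
Consider connected $G_2$ manifolds $Y$ with a free circle action of period $2\pi$ and K\"ahler quotient $N$. Assume that $t\colon Y\to I$ is proper and surjective, that $\pd Y=t^{-1}(\pd I)$ consists of regular levels, and that $U$ is periodic with compact zero set.

Every such $Y$ is complete. Up to twisting $Y\to N$ by a flat circle bundle, it is determined by $(Z,\Psi,U)$, the values $t|_F$, and the reduced K\"ahler forms on the boundary. Such data occur if and only if $\frac1{2\pi}[\imath_U\Psi^+]$ is integral and some slab has the given values on $F$ and the given boundary cohomology classes.
\end{cor}

\begin{rem}
The field $U$ is automatically periodic if $b_1(N)=0$. To see this we may truncate $N$ above its critical levels, so that it is compact. Let $W$ lie in the Lie algebra of the torus generated by $U$. The closed $(1,0)$-form $\imath_W\imath_U\Psi$ equals $df$ for a holomorphic function $f$. Since $Xf=0$, the maximum of $|f|$ is attained in the interior, so $f$ is constant. Thus $W$ lies pointwise in the span of $U$ and $X$ away from $F$. As $Wt=0$, it is a real holomorphic multiple of $U$, hence a constant multiple.
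\end{rem}

\section{Reduced potentials}

Near a non-fixed orbit there are holomorphic coordinates $(z_1,z_2,s+ix)$, on a finite cover if necessary, with $X=\pd_s$ and $U=\pd_x$. We may write $\si=dd^cP$, where $P=P(z,s)$ and $P_s=t$. Let $P^*(c,z)$ be the value of $P-cs$ at the point where $P_s=c$. With a prime denoting $\pd/\pd c$, differentiation gives
\begin{equation}\label{leg}
\begin{gathered}
(P^*)'=-s,\qquad (P^*)''=-u,\qquad d_Md_M^cP^*=\om_c,\\
\si=\om+u^{-1}\big(ds+d_M(P^*)'\big)\we\big(dx+d^c_M(P^*)'\big).
\end{gathered}
\end{equation}
Conversely, any $P^*$ for which $u$ and $\om_c$ are positive defines a K\"ahler form. On overlaps, the functions $P^*$ differ by terms that are affine in $c$ and pluriharmonic in $z$. Over an interval of regular values we may therefore modify a slab by adding to $P^*$ a global function $\psi(c,z)$, provided that $\om_c+dd^c\psi>0$ and $u-\psi''>0$. We omit the subscript $M$ when there is no danger of confusion.

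\begin{lemma}\label{ref}
Given the data of Theorem~\ref{main}, there is an invariant K\"ahler form on all of $Z$ whose moment map is proper onto an open interval containing $I$, which has the given moment values on $F$ and the chosen reduced forms at the endpoints of $I$.
\end{lemma}

\begin{proof}
To change $\om_a$ to $\om_a+dd^cf$, take $\psi=\chi(c)f+\rho(c)$. Here $\chi$ is a cut-off function with $\chi(a)=1$, supported so near to $a$ that $\om_c+dd^cf>0$ on its support. The function $\rho$ is concave, vanishes away from $a$, and is sufficiently concave on the support of $\chi$. Next prolong the functions $P^*$ slightly beyond $a$, patching with a partition of unity. Add a concave function of $c$ that vanishes on $I$ and whose slope tends to $+\infty$ at the new left endpoint. By (\ref{leg}), this fills out the lower cylinder of $Z$. An endpoint $b$ is treated in the same way. If $I$ is unbounded, we add a concave function, vanishing up to the last critical value, that makes $u\ge1$ for large $c$.
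\end{proof}

We now denote this reference structure by $(\si_0,t_0)$, its reduced data by $\om_{0,c}$ and $u_0$, and put $N_0=t_0^{-1}(I)$. All slabs will have $t=t_0$ on $F$ and $\om_a=\om_{0,a}$. If $q=e^{\la X}p$, where $p\notin F$ and $t_0(p)=c$, put
\[D(c,q)=\int_0^\la\big(t_0(e^{rX}p)-c\big)\,dr\ \ge0 .\]
Locally $D=P_0-cs-P_0^*$. Hence $XD=t_0-c$, and $\si_0-dd^cD(c,\cdot)$ is the pullback of $\om_{0,c}$.

\begin{lemma}\label{pot}
For each slab there is a smooth invariant function $\Phi$ on $N$ such that $\si=\si_0+dd^c\Phi$, $t=t_0+X\Phi$, and $\Phi=-D(a,\cdot)$ on $t^{-1}(a)$.
\end{lemma}

\begin{proof}
The last two conditions define $\Phi$ at the points that flow backwards to $t^{-1}(a)$. There the closed $(1,1)$-form $\si-\si_0-dd^c\Phi$ is annihilated by $U$ and $X$. It is the pullback of $\om_a-\om_{0,a}=0$, so it vanishes.

Suppose that $\Phi$ has been extended to $\{t<c\}$, and let $p\in F$ have $t(p)=c$. Linearize the action at $p$, with coordinates $(z_-,z_0,z_+)$ grouped by the signs of the weights. On a small product of balls $B$ we have $\si-\si_0=dd^c\Phi_1$ with $\Phi_1$ invariant. The function $X\Phi_1-(t-t_0)$ is constant and vanishes at $p$. Every point of $B\setminus\{z_-=0\}$ flows backwards to the face of $B$ on which $|z_-|$ is maximal. This face is relatively compact in $\{t<c\}$ if the $z_+$-ball is small enough. So $\Phi$ extends along the flow to $B\setminus\{z_-=0\}$, where $\Phi-\Phi_1$ is pluriharmonic, $X$-invariant and bounded. It therefore extends over $B$. The flow now extends $\Phi$ up to the next critical level, and we conclude by induction.
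\end{proof}

Let $z$ be a non-fixed orbit, and $q=e^{\la X}p$ a point on it with $t(q)=t_0(p)=c$. Define the \emph{reduced potential} by $\phi(c,z)=\Phi(q)+D(c,q)$. Locally $\phi=P^*-P_0^*$, so
\begin{equation}\label{phi}
\om_c=\om_{0,c}+dd^c\phi,\qquad \phi'=-\la,\qquad u=u_0-\phi'',\qquad\phi(a,\cdot)=0.
\end{equation}
The function $\phi$ is smooth on $I\times M^\circ$, and on the whole of $M_c$ when $c$ is regular. Since $X(\Phi+D(c,\cdot))=t-c$, every point $q\in N$ of the orbit $z$ satisfies
\begin{equation}\label{young}
\phi(c,z)\le\Phi(q)+D(c,q),\qquad\text{with equality if }t(q)=c.
\end{equation}
Moving the slab by $e^{rX}$ replaces $\phi$ by $\phi-r(c-a)$.

\begin{lemma}\label{convex}
Let $\phi_1,\phi_2$ be the reduced potentials of two solutions whose intervals contain $[a,T]$, and let $w=\phi_1-\phi_2$. If $H\colon\R\to\R$ is convex and Lipschitz, then $c\mapsto\int_{M^\circ}H(w)\,\mu$ is continuous and convex on $[a,T]$.
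\end{lemma}

\begin{proof}
We may assume that $H$ is smooth. Write $\om_1,\om_2$ for the two families of reduced forms. By (\ref{red}) and (\ref{phi}), $w''\mu=-c\,dd^cw\we(\om_1+\om_2)$. For regular $c$, Stokes' theorem on $M_c$ gives
\begin{equation}\label{parts}
\int \frac{dH}{dw}\,w''\mu=c\int \frac{d^2H}{dw^2}\,dw\we d^cw\we(\om_1+\om_2)\ \ge0 .
\end{equation}
The function $w''=u_2-u_1$ is integrable on $[a,T]\times M^\circ$, because each set $\{t\le T\}$ has finite $\nu$-volume. Since $w(a,\cdot)=0$ and $w'(a,\cdot)$ is bounded, $\sup_c|w|$ is integrable on $M^\circ$, which gives continuity. For convexity, integrate $H(w)''\ge\frac{dH}{dw}w''$ against a non-negative test function of $c$, and apply Fubini's theorem and (\ref{parts}).
\end{proof}

Taking $H(w)=\pm w$ shows that $\int w\,\mu$ is a multiple of $c-a$. After moving one solution by the flow, we may assume that
\begin{equation}\label{mean}
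\int w\,\mu\equiv0.
\end{equation}
This proves uniqueness in Theorem~\ref{main} when $I=[a,b]$. Indeed, $w(b,\cdot)$ is pluriharmonic on $M_b$, hence zero. The convex function $\int|w|\,\mu$ then vanishes at both ends, so $w=0$. By (\ref{leg}) the two solutions agree over $M^\circ$, and therefore everywhere.

\section{A priori estimates}

Let $I=[a,b]$. Fix $\delta>0$ such that $[a,a+3\delta]$ and $[b-3\delta,b]$ are disjoint and consist of regular values. We give the arguments near $a$; those near $b$ are symmetric.

Let $\gamma$ be a compactly supported invariant function on $Z$ that equals $\log(t_0\si_0^3/\nu)$ on $N_0$. Let $\chi\colon I\to[0,1]$ equal 1 within distance $\delta$ of $\pd I$, and be supported at distance less than $2\delta$ from $\pd I$. Put
\[G_0(q,c)=\chi(c)\,\gamma(\pi_cq)+(1-\chi(c))\,\gamma(q),\]
where $\pi_cq$ is the point of the $X$-orbit of $q$ at which $t_0=c$. This function is bounded, and it is smooth near the graph of the moment map of any slab. For $c$ within $\delta$ of $\pd I$, it depends on $q$ only through its orbit. We consider slabs satisfying
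\begin{equation}\label{path}
t\,\si^3=e^{G(q,t(q))}\nu,\qquad G=\tau G_0,\qquad \phi(a,\cdot)=0,\quad\phi(b,\cdot)=0,
\end{equation}
for $\tau\in[0,1]$. The reference slab solves this for $\tau=1$, and we want a solution for $\tau=0$. In this section, constants are independent of $\tau$ and of the solution.

We shall twice use Alexandrov's estimate in the following form. Let $v$ be $C^{1,1}$ on the closure of a bounded domain $B\subset\R^n$, and suppose that $v\ge v(x_0)+\eps$ on $\pd B$ for some $x_0\in B$. Then
\begin{equation}\label{abp}
\int_\cC\det\Hess v\ \ge\ c_n\Big(\frac\eps{\operatorname{diam}B}\Big)^n,\qquad
\cC=\{\Hess v\ge0,\ v\le v(x_0)+\eps\}.
\end{equation}
This is the area formula, applied to the minimum points of $v-\ell$ for linear functions $\ell$ of slope less than $\eps/\operatorname{diam}B$. As in \cite{Blo}, we combine it with the inequality $\det\Hess v\le C(\det v_{i\bar j})^2$, valid for a function on $\C^m$ wherever $\Hess v\ge0$.

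\begin{lemma}\label{C0}
For solutions of \textup{(\ref{path})}, the domain $N$ lies in a fixed compact set and $|\Phi|,|\phi|\le C$. Moreover $|\phi'|\le C$ for $c$ within $2\delta$ of $\pd I$.
\end{lemma}

\begin{proof}
Extend $\Phi$ to a function $\tP$ on $Z$, equal to $-D(a,\cdot)$ below $N$ and to $-D(b,\cdot)$ above $N$. Its values and $X$-derivatives match along $\pd N$, so $\tP$ is locally $C^{1,1}$, and the inequality (\ref{young}) remains true for it. Outside $N$ we have $\tP\le0$, and $\si_0+dd^c\tP$ is the pullback of $\om_{0,a}$ or $\om_{0,b}$. Thus $\tP$ is $\si_0$-plurisubharmonic and
\[(\si_0+dd^c\tP)^3\le C\nu\quad\text{almost everywhere}.\]

Since $t_0+X\tP$ takes values in $I$, the supremum $m$ of $\tP$ is attained on the compact set $N_0$. By (\ref{young}), $m\ge0$. The standard compactness theorem for plurisubharmonic functions on a connected manifold shows that $\tP-m$ is bounded in $L^1_{\rm loc}(Z)$. Integration over the level sets gives $\int_N\si^3=\int_{N_0}\si_0^3$, so $\nu(N)\le C$. On the other hand $\nu(Z)=\infty$, as $\nu$ is $X$-invariant. There is therefore a fixed compact set $K_1$ with $\nu(K_1\setminus N)\ge1$. On $K_1\setminus N$ we have $m-\tP\ge m$, and so $m\le C$. By (\ref{young}), $\phi\le C$ as well.

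Put $y=c-a$. We claim that $\phi\le By-Ay^2$ for $0\le y\le3\delta$, with suitable constants $A,B$. At an interior maximum of the difference, $\om\le\om_0$, so $u\le C$ by (\ref{path}); but also $u\ge u_0+2A$. This is impossible for large $A$. We then choose $B$ so that the inequality holds at $y=3\delta$, and the claim follows. Hence $\phi'(a,\cdot)\le B$, and likewise $\phi'(b,\cdot)\ge-B$. By (\ref{phi}), $N$ lies in $K=\bigcup_{|r|\le B}e^{rX}N_0$.

Let $K_2$ be a compact neighbourhood of $K$. On $K_2\setminus N_0$ we have $\tP\ge-C$, by (\ref{young}) with $c=a$ or $b$. We may thus suppose that the minimum of $\tP$ on $K_2$ is attained at a point $p\in N_0$. Take a coordinate ball $|\zeta|\le1$ of uniform size, centred at $p$ and contained in $K_2$. Apply (\ref{abp}) to $v=\tP+\eps|\zeta|^2$, where $\eps\,dd^c|\zeta|^2\le\si_0$. On $\cC$ we have $0\le dd^cv\le\si_0+dd^c\tP$, so $\det\Hess v\le C$. Hence the measure of $\cC$ is bounded below. Since $\tP\le\tP(p)+\eps$ on $\cC$, the $L^1$ bound gives $\tP(p)\ge-C$.

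Finally, $\phi=\Phi+D\ge-C$. The bound on $\phi'$ follows from those on $\phi$ and $\phi'(a,\cdot)$, because $\phi''\le u_0\le C$ on $[a,a+3\delta]$.
\end{proof}

In particular, points with $t\le a+2\delta$ stay within bounded flow time of $t_0^{-1}(a)$. So the derivatives of $G$ are bounded along the graph of $t$. Put
\[S=\tr_{\si_0}\si,\qquad R=1+\sup|d_M\phi|,\]
where the supremum is over the levels within $\delta$ of $\pd I$.

\begin{lemma}\label{bdry}
On $\pd N$ we have $S\le CR^2$.
\end{lemma}

\begin{proof}
On $[a,a+\delta]\times M_a$, the equation reads
\begin{equation}\label{collar}
\log\frac{(\om_0+dd^c\phi)^2}{\mu}-\log(u_0-\phi'')=f(c,z),
\end{equation}
where $f=G-\log c$ is bounded in every $C^k$ norm. Its linearization is $\Lambda v=u^{-1}v''+\tr_\om dd^cv$. Put $\Theta=1+u^{-1}+\tr_\om\om_0$. If $\pd$ is a coordinate derivative in $c$ or $z$, differentiating (\ref{collar}) gives $|\Lambda\,\pd\phi|\le C\Theta$. With $y=c-a$, we also have
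\[\Lambda\phi=1+\frac{u_0}u-\tr_\om\om_0,\qquad
\Lambda(y\phi')=y\,\Lambda\phi'-2+\frac{2u_0}u .\]
Consider
\[\beta=\phi+y\phi'+By-Ay^2 .\]
If $2A\ge1+3\sup u_0$, then $\Lambda\beta\le-\Theta+Cy\Theta$. Thus $\Lambda\beta\le-\frac12\Theta$ on a fixed collar $0\le y\le\delta'$. For large $B$, Lemma~\ref{C0} gives $y\le\beta\le Cy$ there.

Take a uniformizing chart $|z|\le1$ of uniform size, centred at any point of $M_a$, and let $\pd$ be a real coordinate derivative in $z$. For suitable constants, the functions
\[C_1R\,\big(C_2\beta+|z|^2\big)\pm\pd\phi\]
are $\Lambda$-superharmonic on $\{0\le y\le\delta',\ |z|\le1\}$ and non-negative on its boundary. They are therefore non-negative. Setting $z=0$ and letting $y\to0$ gives $|d_M\phi'|\le CR$ at $c=a$. At $c=a$ we also have $\om=\om_0$, so (\ref{collar}) bounds $u$ above and below. The formula for $\si$ in (\ref{leg}) completes the proof.
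\end{proof}

\begin{lemma}\label{C2}
We have $R\le C$ and $C^{-1}\si_0\le\si\le C\si_0$.
\end{lemma}

\begin{proof}
Write the equation as $\si^3=e^{\cG(q,t)}\si_0^3$, where $\cG=G-\log t+\log(\nu/\si_0^3)$. The ratio $\si^3/\si_0^3$ is bounded above and below, so $C^{-1}\le S\le C(\tr_\si\si_0)^2$. Put $\Delta=\tr_\si dd^c$ and $\Delta_0=\tr_{\si_0}dd^c$, and let
\[L=\Delta-\cG_t\,X,\]
where $\cG_t$ is the derivative in the second argument. The Aubin--Yau inequality \cite{Y2} is
\[\Delta\log S\ge S^{-1}\Delta_0\log(\si^3/\si_0^3)-C\tr_\si\si_0 .\]
By the chain rule, $\Delta_0\log(\si^3/\si_0^3)\ge\cG_t\Delta_0t-C(1+|dt|_{\si_0}^2)$. Since $dd^ct=\cL_X\si$, we have $\Delta_0t=XS+O(S)$. Also $|dt|^2_{\si_0}\le S|dt|_\si^2$. Therefore
\[L\log S\ge-C\big(1+\tr_\si\si_0+|dt|_\si^2\big).\]
Next, $\Delta t=\cL_X(\si^3)/\si^3$ and $\cL_X\nu=0$. It follows that $Lt$ is the derivative of $G$ along $X$ in its first argument, which is bounded. Hence
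\[L(t^2)=2|dt|^2_\si+O(1),\qquad L\Phi=-\tr_\si\si_0+O(1).\]
For a large constant $A$ we obtain
\begin{equation}\label{yau}
LQ\ge\tr_\si\si_0-C,\qquad Q=\log S-A\Phi+At^2 .
\end{equation}
At an interior maximum of $Q$, the trace $\tr_\si\si_0$ is bounded, and so is $S$. With Lemmas~\ref{C0} and~\ref{bdry}, this gives $S\le CR^2$ on $N$.

By (\ref{leg}), on the levels within $\delta$ of $\pd I$ we now have
\[|\phi|\le C,\qquad0<\om_0+dd^c\phi\le CR^2\om_0.\]
Suppose that $R\to\infty$ along a sequence of solutions. Take a level and a point at which $|d_M\phi|$ is maximal, and dilate a uniformizing chart of that level about the point by the factor $R$. The rescaled functions are bounded and have bounded Laplacian. A subsequence converges in $C^1_{\rm loc}$ to a bounded plurisubharmonic function on $\C^2$ with non-zero gradient at the origin. Such a function must be constant, a contradiction. So $R$ and $S$ are bounded, and the equation gives the lower bound for $\si$.
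\end{proof}

To pass to limits we need two regularity theorems.
\begin{enumerate}
\item[(W)] Let $v$ be a $C^2$ plurisubharmonic function on a ball, with $\det v_{i\bar j}=f$. Bounds for $|v|$, $\Delta v$, $1/f$ and $\|f\|_{C^\alpha}$ give an interior $C^{2,\alpha'}$ bound for some $\alpha'>0$ \cite[Theorem~1.1]{Wang}.
\item[(S)] Let $E(A,x)$ be uniformly elliptic and $C^1$ in the symmetric matrix $A$, with $E(0,x)=0$ and $|E(A,x)-E(A,\tilde x)|\le C|x-\tilde x|\,|A|$. Let $v$ be continuous on a closed half-ball, vanish on the flat face, and solve $E(\Hess v,x)=f(x)$ inside, with $f$ H\"older continuous. Then $v$ is $C^{2,\alpha}$ up to the flat face near its centre, for some $\alpha>0$ \cite[Theorem~1.3]{SS}. No concavity is required.
\end{enumerate}

\begin{prop}\label{closed}
The set of $\tau\in[0,1]$ for which \textup{(\ref{path})} has a solution is closed.
\end{prop}

\begin{proof}
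Take solutions with $\tau_j\to\tau$. By Lemma~\ref{C2}, $|dt|_{\si_0}\le C$. So points at which $t$ stays away from $\pd I$ are centres of balls of uniform size in $N$. On these balls $\Phi$ has bounded Laplacian and is thus bounded in $C^{1,\alpha}$. Hence $\cG(q,t)$ is bounded in $C^\alpha$. Now (W) and Schauder's estimates bound all derivatives of $\Phi$, and a subsequence converges smoothly over the interior of $I$.

On $[a,a+\delta]\times M_a$ the functions $\phi$ are uniformly Lipschitz, and $u$ and $\om$ are uniformly bounded above and below. So the limit $\phi$ is continuous, vanishes at $c=a$, and is a smooth solution of (\ref{collar}) for $c>a$ with the same bounds. Choose a smooth function $l\colon\R\to\R$ that is affine near $\pm\infty$, has $l'>0$, and equals $\log$ on a sufficiently large compact interval of $(0,\infty)$. In a chart, let $g_0$ be the Hermitian matrix of $\om_0$, normalized so that $dd^c\phi$ has matrix $\phi_{i\bar j}$. Then (\ref{collar}) says that
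\[\tr l(g_0+\phi_{i\bar j})-l(u_0-\phi'')\]
is a given smooth function. After subtracting its value at $\phi=0$, this operator satisfies the hypotheses of (S). Thus $\phi$ is $C^{2,\alpha}$ up to $c=a$, and then smooth by Schauder theory. By (\ref{leg}), the limit is a smooth slab solving (\ref{path}).
\end{proof}

\section{Compact solutions}

It remains to deform a solution $(N,\si,t)$ of (\ref{path}). The domain has to move, so we need a parametrization of nearby slabs that loses no derivatives. We use one that agrees with the Legendre transform at the boundary and is regular at $F$.

\begin{prop}\label{open}
The set of $\tau\in[0,1]$ for which \textup{(\ref{path})} has a solution is open.
\end{prop}

\begin{proof}
Put $\kappa=(t-a)(b-t)$, and note that $\kappa+Xt>0$ throughout $N$. Let $f$ be a small invariant $C^{2,\alpha}$ function on $N$ that vanishes on $\pd N$. Define $\la$ to be the small root of
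\begin{equation}\label{root}
Xf+\la\,(\kappa+Xt)-\tfrac12\la^2X\kappa=0,
\end{equation}
and put $\Gamma(p)=e^{\la(p)X}p$. Since $1+X\la>0$, the map $\Gamma$ is a diffeomorphism onto a domain $N_f$, preserving the order of points on each orbit. Consider
\[\Xi(q,r)=\big(\Phi+f+rt-\tfrac12r^2\kappa\big)(e^{-rX}q)-\int_0^rt_0(e^{-r'X}q)\,dr'.\]
Using $X\Phi=t-t_0$, one finds that (\ref{root}) is exactly the condition $\pd_r\Xi=0$ at $(q,r)=(\Gamma(p),\la(p))$. Define $\Phi_f$ on $N_f$ by
\[\Phi_f(\Gamma(p))=\Xi(\Gamma(p),\la(p)).\]

Because $\pd_r\Xi=0$, we may compute $d\Phi_f$ with $r$ held fixed. So $\Gamma(p)$ and the 1-jet of $\Phi_f$ at $\Gamma(p)$ are smooth functions of the 1-jet of $f$ at $p$. Differentiating once more, the same holds for 2-jets. For $t_f=t_0+X\Phi_f$ we obtain
\[t_f\circ\Gamma=t-\kappa\la .\]
Thus $t_f$ maps $N_f$ onto $I$, with $\pd N_f=t_f^{-1}(\pd I)$. On $\pd N$ we have $\kappa=0$, and the definition of $D$ shows that the new reduced potential there is $\phi+f=0$.

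With $\si_f=\si_0+dd^c\Phi_f$, it follows that
\[\mathcal F(f,\tau)=\Big(\log\frac{t_f\si_f^3}{\nu}-\tau G_0(\cdot,t_f)\Big)\circ\Gamma\]
is a smooth second-order operator in $f$, and defines a smooth map into the invariant $C^\alpha$ functions on $N$. To first order in $f$ we have $\Phi_f=\Phi+f$. The bracket vanishes identically at the given solution, so the motion of $\Gamma$ does not contribute to the linearization. This is therefore the operator $L$ of Lemma~\ref{C2}. It is elliptic, commutes with the circle action and has no term of order zero, so it is invertible with Dirichlet conditions. The implicit function theorem solves $\mathcal F=0$ for nearby $\tau$. The solution $f$ is smooth by Schauder theory, and $(N_f,\si_f,t_f)$ is the required slab.
\end{proof}

Propositions~\ref{closed} and~\ref{open} give a solution of (\ref{path}) with $\tau=0$. Together with the uniqueness shown in \S2, this proves Theorem~\ref{main} for $I=[a,b]$.

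\begin{rem}
In \S\S2--4 the factor $t$ in (\ref{MA}) can be replaced by any smooth positive function of $t$, with no change in the arguments. The constant function gives Ricci-flat K\"ahler 3-folds. These solve the non-linear Gibbons--Hawking equations of \cite{SZ} with our boundary conditions, with no assumption on the length of the circle.
\end{rem}

\section{Half-complete solutions}

Now let $I=[a,\infty)$. Above the last critical value, all the $M_c$ are one orbifold $M_\infty$, and $[\om_{0,c}]$ is an affine function of $c$ by (\ref{leg}). We use the standard fact that, if $\theta\le A\om_*$ for a fixed K\"ahler form $\om_*$, then a $\theta$-plurisubharmonic function of mean zero is at most $CA$ and has $L^p$ norm at most $C_pA$.

For large $b$, Yau's theorem for orbifolds (cf.\ \cite{Y2} and \cite[\S6.5]{Joy}) gives a K\"ahler form in $[\om_{0,b}]$ whose square is a constant multiple of $\mu$. The constant is a polynomial in $b$ that is positive for large $b$, so it is bounded below. Let $N_b$ be the solution over $[a,b]$ with this form at $b$ and with $\om_{0,a}$ at $a$.

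The horizontal lift of $U$ is a Killing field for the locally defined Ricci-flat metric $k$. Its squared norm is $t|dt|_\si^2$, which equals $\mu/\om^2$ away from $F$, and it is subharmonic by Bochner's formula. The maximum principle gives
\begin{equation}\label{lower}
t\,|dt|_\si^2\le C,\qquad\text{that is,}\qquad\om^2\ge C^{-1}\mu,
\end{equation}
with $C$ independent of $b$.

Move $N_b$ by the flow so that its reduced potential satisfies $\int\phi'(a,\cdot)\,\mu=0$. By Lemma~\ref{convex}, $\int\phi(c,\cdot)\,\mu$ is then independent of $b$. Fix $T$ such that $T-1$ exceeds $a+3\delta$ and all critical values. In the next lemma and the paragraph following it, $b>T+1$ and the constants may depend on $T$ but not on $b$.

\begin{lemma}\label{local}
The set $N_b\cap\{t\le T\}$ lies in a fixed compact set, and $|\Phi|\le C$ on it. Moreover $|\phi|+|\phi'|\le C$ for $c\le a+2\delta$.
\end{lemma}

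\begin{proof}
On $[T-1,T+1]\times M_\infty$, the function $\phi$ is bounded above and bounded in $L^{10}$. Let $d(c)=1-|c-T|$. Suppose that $-d\,\phi$ has maximum at least 1, attained at a point with $c=c_0$. Let $d_0=d(c_0)$, and let $-m$ be the value of $\phi$ at that point. Then $m\ge1/d_0\ge1$, and $\phi\ge-2m$ on the strip $|c-c_0|\le d_0/2$. The function
\[\phi+8m\,d_0^{-2}(c-c_0)^2\]
is non-negative on the edges of the strip and has minimum at most $-m$. Centre a uniformizing chart $|z|\le1$ at the $M_\infty$-coordinate of a minimum point. Add $\eps|z|^2$, where $\eps\le\frac12$ and $\eps\,dd^c|z|^2\le\om_0$, and call the result $v$.

Apply (\ref{abp}) to $v$ on the part of the strip over the chart. On $\cC$ we have
\[0\le v''=u_0-u+16m\,d_0^{-2},\qquad0\le d_Md_M^cv\le\om .\]
The first inequality bounds $v''$ and $u$ by $Cm^3$. The second, with (\ref{red}), gives $\det v_{i\bar j}\le Cm^3$. Since $\Hess v\ge0$, we get $\det\Hess v\le Cv''(\det v_{i\bar j})^2\le Cm^9$. So $\cC$ has measure at least $C^{-1}m^{-9}$, and $\phi\le-m/2$ on it. The $L^{10}$ bound now gives $m\le C$. Hence $|\phi|\le C$ for $|c-T|\le\frac12$, and $|\phi'(T,\cdot)|\le C$ because $\phi''\le u_0$.

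Let $\phi_*$ be the reduced potential of the solution over $[a,T+1]$ that vanishes at both ends. It is bounded by Lemma~\ref{C0}. Apply Lemma~\ref{convex} on $[a,T]$ to $w=\phi-\phi_*$ and $H(w)=\max(|w|-C,0)$. This shows that $|\phi|\le C$ on $[a,T]\times M^\circ$. The barrier in Lemma~\ref{C0} then bounds $\phi'$ for $c\le a+2\delta$. The bounds on $\phi'$ at $a$ and $T$ confine $N_b\cap\{t\le T\}$ to a fixed compact set. Finally (\ref{young}) bounds $\Phi(q)$ above on taking $c=t(q)$, and below on taking for $c$ the point of $[a,T]$ nearest to $t_0(q)$.
\end{proof}

Define $R$ using only the levels near $a$. Lemma~\ref{bdry} applies at $t=a$, and (\ref{yau}) holds on $\{t\le T\}$. As $G=0$, we have $Lt=0$, so (\ref{lower}) gives
\[L\big(Q+4\log(T-t)\big)\ge\tr_\si\si_0-C(T-t)^{-2}.\]
Using $S\le C(\tr_\si\si_0)^2$ at an interior maximum, we conclude that $(T-t)^4S\le CR^2$. The dilation argument of Lemma~\ref{C2} again bounds $R$. The proof of Proposition~\ref{closed} now applies over $[a,T-1]$.

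Letting $b\to\infty$ and taking a diagonal subsequence in $T$, we obtain a solution over $[a,\infty)$ that satisfies (\ref{lower}). This inequality says that the proper function $t^2$ is Lipschitz for the metric $t\,h$. The solution is therefore complete.

\begin{proof}[End of the proof of Theorem~\ref{main}]
It remains to prove uniqueness over $[a,\infty)$. Let $\phi_1$ belong to the solution just constructed and $\phi_2$ to any other, and normalize $w=\phi_1-\phi_2$ by (\ref{mean}). Suppose that $w\not\equiv0$. The function $\int|w|\,\mu$ is convex and vanishes at $a$, so
\[\int|w|\,\mu\ge\eps c\quad\text{for large }c.\]

Fix a K\"ahler form $\om_*$ on $M_\infty$. For large $c$, the common class of $\om_1$ and $\om_2$ has a representative bounded by $Cc\,\om_*$. The function $w$ is the difference of their potentials of mean zero, so
\[\mathcal E(c)=\int w^2\mu\le Cc^2.\]
By (\ref{lower}), we have pointwise
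\[dw\we d^cw\we\om_1=\tfrac12|dw|^2_{\om_1}\,\om_1^2\ge\frac{|dw|_{\om_*}^2}{C\tr_{\om_*}\om_1}\,\mu ,\]
while $\int\tr_{\om_*}\om_1\,\mu\le Cc$. The Poincar\'e and Cauchy--Schwarz inequalities give
\[\eps^2c^2\le C\Big(\int|dw|_{\om_*}\,\mu\Big)^2\le Cc\int dw\we d^cw\we\om_1 .\]
Everything is smooth for large $c$, so (\ref{parts}) holds with $H=w^2$. It yields
\[\mathcal E''\ge2c\int dw\we d^cw\we\om_1\ge\eps'c^2\]
for some $\eps'>0$. This contradicts $\mathcal E\le Cc^2$.
\end{proof}

\section{Solutions over a K3 surface or a torus}

Theorem~\ref{main} reduces the construction of $G_2$ metrics to that of slabs, for which there is no equation to solve. Let $(M,\Omega)$ be a K3 surface or a complex 2-torus with a holomorphic symplectic form. Let $e$ be an integral $(1,1)$-class and $\alpha_a$ a K\"ahler class. Choose smooth curves $\Sigma_1,\dots,\Sigma_n\subset M$, where $n\ge0$, and levels $c_1<\dots<c_n$ in the interior of $I$. Put
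\[\alpha(c)=\alpha_a+2\pi(c-a)\,e-2\pi\sum_j\max(c-c_j,0)\,[\Sigma_j].\]

\begin{thm}\label{explicit}
Suppose that $\alpha(c)$ is a K\"ahler class for all $c\in I$, and choose a K\"ahler form in $\alpha(c)$ for each endpoint $c$. Then there is a solution over $I$ with these boundary forms, whose regular quotients are $(M,\Omega)$ with $[\om_c]=\alpha(c)$. Its field $U$ vanishes exactly along a copy of $\Sigma_j$ at each level $c_j$.

If $n=0$, the resulting pair $(\om,u)$ is the only solution of \textup{(\ref{AS})} on $I\times M$ with these classes and boundary forms.

If $\frac1{2\pi}[\operatorname{Re}\Omega]$ is integral, then \textup{(\ref{G2})} defines a complete torsion-free $G_2$ structure on a circle bundle $Y\to N$. Its restricted holonomy group is $G_2$ if $M$ is a K3 surface and either $e\neq0$ or $n\ge1$.
\end{thm}

\begin{proof}
Choose a holomorphic line bundle $E_0$ with $c_1(E_0)=-e$, put $E_j=E_{j-1}\otimes\mathcal O(\Sigma_j)$, and fix Hermitian metrics. On the $\C^*$-bundle $E_j^\times$, with fibre coordinate $\zeta$, let $\Psi=-i\,\Omega\we d\zeta/\zeta$. The form $\beta_j=dd^c\log|\zeta|$, where $|\zeta|$ is the Hermitian norm, represents $-2\pi c_1(E_j)$. Let $\theta_j$ be a closed $(1,1)$-form such that $[\theta_j+c\beta_j]=\alpha(c)$ between $c_j$ and the next level, where $c_0=a$. By (\ref{leg}), a function $\psi(c,z)$ with
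\begin{equation}\label{psi}
\om_c=\theta_j+c\,\beta_j+dd^c\psi>0,\qquad u=-\psi''>0
\end{equation}
defines a K\"ahler structure on a domain in $E_j^\times$, with $\log|\zeta|=-\psi'$.

Let $f_j$ be a section defining $\Sigma_j$. The smooth 3-fold
\[Z_j=\{\zeta_+\zeta_-=f_j\}\subset E_j\oplus E_{j-1}^{-1}\]
has a $\C^*$-action of weights $(1,-1)$, with fixed set $\Sigma_j$. It contains $E_j^\times$ and $E_{j-1}^\times$ as the sets $\zeta_+\ne0$ and $\zeta_-\ne0$. The forms $\Psi$ agree, and extend to $Z_j$ without zeros as a Poincar\'e residue. For a K\"ahler form $\theta\in\alpha(c_j)$ and small $\eps$, the pair
\[\theta+\tfrac\eps4dd^c\big(|\zeta_+|^2+|\zeta_-|^2\big),\qquad
c_j+\tfrac\eps2\big(|\zeta_+|^2-|\zeta_-|^2\big)\]
defines a slab in $Z_j$ over a short interval about $c_j$. On either side of $c_j$ it has the form (\ref{psi}).

We join these pieces, and continue them to the ends of $I$, as follows. By convexity of the space of K\"ahler potentials, a partition of unity extends $\psi$ over each remaining interval with $\om_c>0$. Adding a sufficiently concave function of $c$, affine near the $c_j$, makes $u>0$. An affine term only moves the adjacent piece by the flow of $X$. The result is a slab, and Theorem~\ref{main} applies.

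Let $n=0$. By the $dd^c$-lemma, any solution of (\ref{AS}) in the classes $\alpha(c)$ has the form (\ref{psi}), after adding a function of $c$ to $\psi$. It thus defines a solution in $E_0^\times$, and uniqueness follows from Theorem~\ref{main}.

Since $\imath_U\Psi^+$ is the pullback of $\operatorname{Re}\Omega$, integrality provides the bundle $Y$. In the stated cases, some regular level of $Y$ is a $\mathbb T^2$ bundle over a K3 surface with linearly independent Chern classes. Its fundamental group is finite, and surjects onto $\pi_1(Y)$ because the indices of $\pm t$ are at least 2. So $t$ is proper on the universal cover.

If the restricted holonomy were not $G_2$, it would be $SU(3)$, $SU(2)$ or trivial \cite[Theorem~10.2.1]{Joy}. The parallel vector fields on the universal cover would form a space of dimension 1, 3 or 7. As $\cL_V$ acts on it skew-symmetrically, some parallel field $W\ne0$ would commute with $V$. Then $W$ preserves $t$, and is tangent to its compact level sets. But $W$ is the gradient of a function that grows linearly along its flow, which is impossible on a compact set.
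\end{proof}

The class $\alpha_a+2\pi(c-a)e$ is K\"ahler for all $c\ge a$ exactly when $e$ is nef. The case $n=0$ therefore gives

\begin{cor}
The map $(\om,u)\mapsto\big(\om(a),\frac1{2\pi}[\om']\big)$ is a bijection from the solutions of \textup{(\ref{AS})} on $[a,\infty)\times M$ with $\frac1{2\pi}[\om']$ integral to the pairs consisting of a K\"ahler form and an integral nef class.
\end{cor}

In particular, the solution $\om=t\,\om_1$ of \cite{GLPS}, where $\om_1$ is an integral hyperk\"ahler form, is characterized by its boundary form and its cohomology classes. Every other K\"ahler form in $[a\,\om_1]$ gives a different half-complete solution.

\begin{ex}
Let $M$ be the Fermat quartic. Its Picard number is 20, so $\Omega$ can be multiplied by a constant to make $\frac1{2\pi}[\operatorname{Re}\Omega]$ integral. Let $\Sigma$ be a smooth hyperplane section, and take $I=[a,\infty)$, $n=1$, $\Sigma_1=\Sigma$ and $e=[\Sigma]$. Then
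\[\alpha(c)=\alpha_a+2\pi\big(\min(c,c_1)-a\big)[\Sigma]\]
is always K\"ahler. For every K\"ahler form on $M$ and every $c_1>a$, we obtain a complete metric with holonomy $G_2$ on a 7-manifold with compact boundary. Its second Killing field vanishes along a copy of $\Sigma\times S^1$, which is associative by (\ref{G2}). Along this submanifold $u$ is infinite, and the local description (\ref{AS}) does not apply.
\end{ex}

\end{document}
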